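# Generic absence of localized modes along the soliton-to-droplet cross-over of a 2D Bose mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minority condensate immersed in an infinite, immiscible planar bath binds into a wave packet when its atom number $N$ exceeds the Townes value $N_T$. Numerical work has reported localized excitations of this packet except in a window $1.45\lesssim N/N_T\lesssim3.5$. We show that, because the bath carries sound, the absence of localized modes is the rule over the whole cross-over. For every $N>N_T$ and every stable density profile, we prove that the Bogoliubov equations have no localized mode of nonzero frequency, unless the mass ratio belongs to a countable set. Exceptions do occur: near threshold, the breathing mode stops radiating at a mass ratio that tends to the condition of neutral buoyancy. We also derive the leading-order widths of the breathing and surface resonances.

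## I. Introduction

An immiscible Bose mixture can bind one of its components although all interactions are repulsive. In two dimensions this mechanism has been used to prepare Townes solitons [2,3]. Bakkali-Hassani *et al.* [1] followed the bound state from the soliton to a flat-top droplet and computed its excitations for equal masses and $g_{12}=1.01g_{11}=1.01g_{22}$. They found a localized breathing mode for $N/N_T\lesssim1.45$ and localized surface modes for $N/N_T\gtrsim3.5$. In between they found none, as in the self-evaporation regime of quantum droplets [4].

These modes lie below the threshold for emitting minority atoms, but inside the gapless phonon continuum of the bath. Bristy *et al.* [5] recently noted a similar embedding in droplet–gas mixtures and left the associated relaxation as an open question. For classical bubbles with a sharp surface, damping by sound is well understood [6].

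Embedding does not by itself imply decay. General results on the removal of embedded eigenvalues [7] require a large space of perturbations or a nonzero golden-rule coupling. Here there are only a few parameters, and the profiles are not known explicitly. Recent theorems exclude embedded eigenvalues for one-component ground states [8], but we shall see that they can exist in the mixture.

In this work we treat the full two-component problem at arbitrary depletion and interaction strength. Section II introduces families of mixtures that share one equilibrium profile. Section III shows that only countably many members of a family have localized modes, exhibits such a member, and estimates the decay rates. Section IV discusses open points. The proofs are in the appendices.

## II. The two-component system

### A. Steady states

We set $\hbar=1$ and describe the bath (1) and the minority component (2) by

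$$i\partial_t\psi_j=-\frac{\nabla^2\psi_j}{2m_j}+\sum_l g_{jl}n_l\,\psi_j,\qquad n_l=|\psi_l|^2 .\tag{1}$$

All $g_{jl}$ are positive and $g_e=g_{22}-g_{12}^2/g_{11}<0$. The bath has asymptotic density $n_\infty$, chemical potential $\mu_1=g_{11}n_\infty$ and sound speed $c=\sqrt{\mu_1/m_1}$. We write $N=\int n_2$, $N_T\simeq5.85/(m_2|g_e|)$ and $\mu=\mu_2-g_{12}n_\infty$.

Steady states $\psi_j=R_je^{-i\mu_jt}$ are critical points of $E-\mu N$, where

$$E=\int\Big[\sum_j\frac{|\nabla\psi_j|^2}{2m_j}+\mathcal U\Big],\qquad 
\mathcal U=\frac{g_{11}}2(n_1-n_\infty)^2+g_{12}(n_1-n_\infty)n_2+\frac{g_{22}}2n_2^2 .\tag{2}$$

Their fluctuations involve $L=\mathrm{diag}(L_1,L_2)$ and the matrix operator $H$:

$$L_j=-\frac{\nabla^2}{2m_j}+\sum_lg_{jl}R_l^2-\mu_j,\qquad H_{jj}=L_j+2g_{jj}R_j^2,\qquad H_{12}=H_{21}=W\equiv2g_{12}R_1R_2 .\tag{3}$$

A *stable steady state* is a radial solution with $R_j>0$, $R_1\to\sqrt{n_\infty}$, $R_2\to0$, $\mu<0$, and

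$$\langle\alpha,H\alpha\rangle\ge0\quad\text{whenever}\quad\langle R_2,\alpha_2\rangle=0 .\tag{4}$$

For every $N>N_T$ there is a ground state with these properties (Appendix A).

### B. Mixtures with a common profile

Take a reference mixture with $m_1=m_2$ and make the replacement

$$(m_2,\ g_{12},\ g_{22},\ N)\ \to\ (\lambda m_2,\ g_{12}/\lambda,\ g_{22}/\lambda^2,\ \lambda N).\tag{5}$$

The energy (2) is unchanged if $\psi_2\to\sqrt\lambda\,\psi_2$. The steady states therefore keep their shape and their stability. The only effect on Eq. (1) is to slow the minority field by the factor $\lambda$.

The parameter $\lambda$ is the mass ratio $m_2/m_1$, varied at fixed $g_{12}^2/(g_{11}g_{22})$, $m_2^2g_{22}/(m_1^2g_{11})$ and $N/N_T$. Every mixture belongs to exactly one such family.

## III. Excitation spectrum

### A. The Bogoliubov problem

We insert

$$\psi_j=\big[R_j+\mathrm{Re}(\alpha_je^{-i\omega t})+i\,\mathrm{Re}(-i\omega\varphi_je^{-i\omega t})\big]e^{-i\mu_jt}$$

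in Eq. (1) and linearize, which gives $H\alpha=\omega^2\varphi$ and $L\varphi=\alpha$. As in Ref. [1], a mode is *localized* if all its components decay exponentially.

In terms of the operators of the reference mixture, and after rescaling $\alpha_2$ and $\varphi_2$, the problem for mass ratio $\lambda$ is

$$\begin{aligned}H_{11}\alpha_1+W\alpha_2&=a\,\varphi_1,&\qquad L_1\varphi_1&=\alpha_1,\\ H_{22}\alpha_2+W\alpha_1&=b\,\varphi_2,& L_2\varphi_2&=\alpha_2,\end{aligned}\tag{6}$$

with $a=\omega^2$ and $b=\lambda^2\omega^2$.

### B. Arbitrary depletion

**Theorem 1.** *Fix any stable steady state. For all mass ratios $\lambda>0$ in the family (5), except an at most countable set, there is no localized mode with $\omega\ne0$. This holds for all azimuthal numbers $s$, both below and above the evaporation threshold $\omega=|\mu|$.*

The proof (Appendices B and C) uses no small parameter and no golden-rule hypothesis. If the theorem failed, localized modes would exist along a curve $b(a)$. As $a\to\infty$ the bath cannot follow the motion, so the curve tends to an eigenvalue of the minority component in a rigid bath. We continue the curve through complex $a$ to the negative axis and back to $a>0$. Stability guarantees that the absence of radiation survives this continuation. The curve then tends to a *lower* rigid-bath eigenvalue, and such a descent cannot go on indefinitely.

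### C. Sound emission and scale invariance

To evaluate the emitted sound we follow Lighthill's method [9], using the actual parameters of the mixture. Conservation of mass and momentum gives

$$\partial_t^2(m_1n_1+m_2n_2)=\partial_i\partial_jT_{ij}+\nabla^2\Big[g_{11}n_\infty n_1+g_{12}n_\infty n_2-\sum_l\frac{\nabla^2n_l}{4m_l}\Big],$$

where $T_{ij}=\sum_l\mathrm{Re}(\partial_i\psi_l^*\partial_j\psi_l)/m_l+\delta_{ij}\,\mathcal U$. The first variation $\tau_{ij}$ of $T_{ij}$ is confined to the wave packet. Linearization yields

$$\Big(\frac{\nabla^4}{4m_1}-\mu_1\nabla^2-m_1\omega^2\Big)\delta n_1=S\equiv\Big(m_2\omega^2+g_{12}n_\infty\nabla^2-\frac{\nabla^4}{4m_2}\Big)\delta n_2+\partial_i\partial_j\tau_{ij}.\tag{7}$$

Let $k$ be the phonon wave number at frequency $\omega$, and let $\mathcal A=\int e^{-i\mathbf k\cdot\mathbf r}S$ with $|\mathbf k|=k$. A localized mode must have $\mathcal A=0$. Otherwise, for $\omega\ll\mu_1$, the far field is $\delta n_1\simeq i\mathcal AH_0^{(1)}(kr)/(4\mu_1)$. Its energy flux $c\,g_{11}|\delta n_1|^2/2$ gives the power

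$$\mathcal P=\frac{\overline{|\mathcal A|^2}}{8m_1n_\infty\omega},\tag{8}$$

where the bar is an average over directions.

For $s=0$ there is an exact cancellation, which expresses the scale invariance of the planar gas [10]:

$$\int\tau_{ii}=2\,\delta E=2\mu\,\delta N=0 .$$

By isotropy $\int\tau_{ij}=0$. Since also $\int\delta n_2=0$, expanding the plane wave gives

$$\mathcal A=-\frac{k^4}4\Big[c^2\Delta m\int r^2\delta n_2+\mathcal R\Big],\qquad\Delta m=m_2-\frac{g_{12}}{g_{11}}m_1 .\tag{9}$$

In units $2m_1=\mu_1=1$, the remainder obeys $|\mathcal R|\le C\int r^2\big[|\tau|+k^2(1+r^2)|\delta n_2|\big]$. The quantity $\Delta m$ is the mass of a minority atom minus that of the bath it displaces.

### D. Weak depletion: the breathing resonance

**Theorem 2.** *Fix a reference mixture and consider the branch of steady states that emerges from the Townes soliton. Let $\lambda_*$ be the mass ratio at which $\Delta m=0$, and let $I\subset(0,\infty)$ be a compact interval with $\lambda_*$ in its interior. There is $\zeta_0>0$ with the following property. For $N/N_T-1$ small and positive, the set of $\lambda\in I$ admitting a localized $s=0$ mode with $0<\omega^2<\zeta_0\mu^2$ is nonempty, and it shrinks to $\lambda_*$ as $N/N_T\to1$.*

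The proof is in Appendix D. The exceptional set of Theorem 1 thus cannot be removed. The mixture of Ref. [1] has $\Delta m\neq0$, so its breathing mode is not localized sufficiently close to threshold.

We now derive the width to leading order in $\epsilon=N/N_T-1$, without an error bound. The mode is a dilation of relative amplitude $d$ of a packet of rms radius $\sigma$. Its energy is $m_2N\sigma^2\omega_0^2d^2/2$, and $\int r^2\delta n_2=2N\sigma^2d$. For fixed $\Delta m\ne0$, Eqs. (8) and (9) give the energy decay rate

$$\frac{\Gamma_0}{\omega_0}\simeq\frac{\Delta m^2}{16\,m_1m_2}\,\frac{N\sigma^2\omega_0^4}{n_\infty c^4}\ \propto\ \epsilon^5 ,\tag{10}$$

where we used $\omega_0\propto\epsilon^{3/2}$ and $\sigma^2\propto1/\epsilon$ [1,11].

### E. Strong depletion: surface resonances

For $N\gg N_T$ we estimate the widths from the sharp-interface model, as for classical bubbles [6]. Let $R_d$ be the radius, $\mathcal T$ the line tension, $\rho_{1,2}$ the mass densities and $k'$ the wave number of sound inside the droplet. Continuity of the normal velocity and Laplace's law give

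$$\omega^2\left[\frac{\rho_2J_s(k'R_d)}{k'J_s'(k'R_d)}-\frac{\rho_1H_s^{(1)}(kR_d)}{kH_s^{(1)\prime}(kR_d)}\right]=\frac{\mathcal T(s^2-1)}{R_d^2}.$$

For small arguments the bracket has real part $(\rho_1+\rho_2)R_d/s$, which gives the ripplon frequencies $\omega_s$ used in Ref. [1]. Its imaginary part is $2\pi\rho_1R_d(kR_d/2)^{2s}/(s!)^2$. With $\omega=\omega_s-i\Gamma_s/2$ we find

$$\frac{\Gamma_s}{\omega_s}\simeq\frac{\rho_1}{\rho_1+\rho_2}\,\frac{2\pi}{s!\,(s-1)!}\Big(\frac{\omega_sR_d}{2c}\Big)^{2s},\qquad s\ge2 .\tag{11}$$

For equal masses $m$ and $g_{11}=g_{22}=g\gg|g_e|$, the tension is $\mathcal T=\frac12\sqrt{|g_e|/m}\,n_\infty^{3/2}$ [1]. Then $\Gamma_2/\omega_2\simeq0.12\,(g_e/g)^2N_T/N$, or about $5\times10^{-6}$ for $g_{12}=1.01g$ and $N=10N_T$. Such a narrow resonance is hard to distinguish from a bound state on a finite grid. The frequencies of Ref. [1] therefore remain meaningful as resonance positions.

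## IV. Conclusions and perspectives

For a generic mixture, the absence of localized modes is a property of the entire soliton-to-droplet cross-over. The window of Ref. [1] marks where oscillations can eject minority atoms. Outside it they still emit sound, slowly near SU(2) symmetry and faster for stronger segregation.

Theorem 1 does not locate the exceptional mass ratios. For a prescribed mixture, such as one with equal masses, our rigorous statement is Theorem 2, while Eqs. (10) and (11) are leading-order estimates. It would be interesting to follow the non-radiating breathing mode to finite depletion and to determine its nonlinear lifetime.

## Appendices

### A. Existence of stable steady states

We recall the standard rearrangement argument [12]. Take for $n_2$ a Townes profile of size $\ell$, normalized to $N>N_T$, and set $n_1=n_\infty-(g_{12}/g_{11})n_2$. Then $E=-C\ell^{-2}+O(\ell^{-4})$ with $C>0$, so $-g_{12}n_\infty N\le\inf E<0$.

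The energy does not increase if we take moduli, truncate $R_1$ at $\sqrt{n_\infty}$, and rearrange $\sqrt{n_\infty}-R_1$ and $R_2$ into radially decreasing functions. Such a minimizing sequence is bounded in $H^1$ and radial, so a subsequence converges in $L^3\cap L^4$. The $g_{12}$ term converges and the other terms are lower semicontinuous. The limit has energy at most $\inf E$ and atom number $0<N'\le N$.

A dilation restoring $N$ preserves the kinetic energy and multiplies $\int\mathcal U<0$ by $N/N'$. Hence $N'=N$ and the limit is a minimizer. It is positive by the maximum principle. Stationarity under dilations gives $\mu N=\int\mathcal U<0$, and the second variation gives (4).

### B. The two-parameter problem

We use the reference mixture in units $2m_1=2m_2=g_{11}=n_\infty=1$, set $\kappa^2=|\mu|$, and fix $s$. We also fix $0<\gamma<\min(1,\kappa/2)$, so that $W=O(e^{-2\gamma r})$. Norms are those of $L^2$. A point $(a,b)\in\mathbb C^2$ is called *localized* if (6) has a nonzero regular, exponentially decaying solution.

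*Radial equations.* System (6) has the form $Y'=[M(a,b)+V(r)]Y$, with $Y\in\mathbb C^8$ and $V(r)\to0$. The solutions regular at the origin form a four-dimensional space, entire in $(a,b)$. The eigenvalues of $M$ are $\pm ik$, $\pm q$, $\pm\kappa_+$ and $\pm\kappa_-$, where

$$k^2=\sqrt{1+a}-1,\qquad q^2=k^2+2,\qquad\kappa_\pm^2=\kappa^2\pm\sqrt b .$$

We use the following standard property of such systems [13]. If no eigenvalue has real part $-\nu$, the solutions that are $O(e^{-\nu r})$ form a space whose dimension is the number of eigenvalues with real part below $-\nu$. This space is analytic in the parameters and is the same for all $\nu$ in one gap. For a source decaying at rate $\nu$, the inhomogeneous equation on $r\ge1$ has a solution bounded by the source in the corresponding weighted norm.

*Energy identity.* At a localized point $\alpha_2=L_2\varphi_2$ is orthogonal to $R_2$. Hence

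$$aI_1+bI_2=\langle\alpha,H\alpha\rangle\ge0,\qquad I_j=\int R_j^2\,|\nabla(\varphi_j/R_j)|^2 .\tag{B1}$$

If $b\neq0$, both $I_j$ are positive. Indeed, $I_1=0$ forces $\varphi_1=\alpha_1=0$, and then $\alpha_2=\varphi_2=0$. If $I_2=0$, then $\varphi_2=CR_2$ and $\alpha_2=0$, so $\alpha_1=bC/(2g_{12}R_1)$. This decays only for $C=0$, and the solution again vanishes.

**Lemma 1.** *Consider the one-component problem $H_{jj}\alpha-\omega^2\varphi=F$, $L_j\varphi=\alpha$, with $\omega>0$.*

*(i) For $F=0$, the fastest decaying solution is not regular at the origin.*

*(ii) Let $\omega^2$ lie in a compact subset of $(0,\infty)$ if $j=1$, or of $[\kappa^4,\infty)$ if $j=2$. Then every regular, exponentially decaying solution obeys $\|\alpha\|\le C\|e^{\gamma r}F\|$.*

*Proof.* (i) We use a classical sign argument for fourth-order equations [14]. With $f=\alpha/R_j$, $h=-\varphi/R_j$ and $p=rR_j^2$,

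$$(pf')'=p\big[(s^2/r^2+2g_{jj}R_j^2)f+\omega^2h\big],\qquad(ph')'=p\big[s^2h/r^2+f\big].$$

The fastest solution is asymptotic in direction to the corresponding eigenvector of the limiting system. For $j=1$, $h/f\to1/q^2$ and both logarithmic derivatives tend to $-q$. For $j=2$, $h/f\to1/\omega$ and they tend to $\kappa-\kappa_+<0$.

We may therefore take $f,h>0$ and $f',h'<0$ at large $r$. As $r$ decreases, the equations keep $f$ and $h$ positive and make $pf'$ and $ph'$ more negative. Thus $pf'$ does not tend to zero at the origin, as regularity would require.

(ii) Choose a regular particular solution on $r\le1$ and a decaying one on $r\ge1$, both bounded by $C\|e^{\gamma r}F\|$. The actual solution differs from the first by a regular homogeneous solution. It differs from the second by a multiple of the fastest solution, which is the only exponentially decaying one in this range. By (i) these two spaces intersect trivially. Matching at $r=1$ therefore bounds both differences, uniformly on compact sets. ∎

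**Lemma 2.** *For $|a|$ large and $a\notin[0,\infty)$, the first line of (6) has a unique $L^2$ solution $\alpha_1=-G(a)W\alpha_2$, analytic in $a$. These solutions, and the localized solutions with $a>0$, satisfy*

$$\|e^{\gamma r}W\alpha_1\|\le\eta(a)\|\alpha_2\|,\tag{B2}$$

*where $\eta(a)\to0$ as $|a|\to\infty$ and $\eta$ is bounded on each $[a_0,\infty)$ with $a_0>0$.*

*Proof.* For $\Psi=(\alpha_1,\sqrt a\,\varphi_1)$ the equations read

$$(-\nabla^2+D+V_1)\Psi=(-W\alpha_2,0),\qquad D=\begin{pmatrix}2&-\sqrt a\\-\sqrt a&0\end{pmatrix}.$$

Here $V_1$ decays exponentially and does not depend on $a$. The eigenvalues of $D$ are $-k^2$ and $q^2$, and its spectral projectors stay bounded as $|a|\to\infty$.

Agmon's estimate [15] states that $\|\langle r\rangle^{-1}(-\nabla^2-z)^{-1}\langle r\rangle^{-1}\|\le C|z|^{-1/2}$ for $|z|\ge1$, including boundary values on the positive axis, with $\langle r\rangle=\sqrt{1+r^2}$. The Born series in $V_1$ therefore converges for large $|a|$ and gives $\eta=O(|a|^{-1/4})$. A localized solution with large $a>0$ obeys the same integral equation, hence the same bound. Compact ranges of $a>0$ are covered by Lemma 1(ii). ∎

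Below, an *analytic set* is locally the common zero set of holomorphic functions.

**Lemma 3.** *Let an analytic set near a real point $(a_0,b_0)$ consist of localized points. Near that point it is made of at most the point itself and finitely many analytic graphs $b(a)$ through it. Each graph is real for real $a$, and is strictly decreasing or identically zero.*

*Proof.* We follow Rellich's argument [16]. By (B1), for $b\neq0$ the quantities $\mathrm{Im}\,a$ and $\mathrm{Im}\,b$ vanish together or have opposite signs. This excludes open sets and the line $a=a_0$.

Any other branch has a Puiseux expansion $b=\sum_lc_l(a-a_0)^{l/n}$. All its determinations are real for real $a$ on both sides of $a_0$, so only integer powers occur. A branch that is not identically zero maps the upper half-plane to the lower one, which gives $b'<0$. ∎

Let $\mathcal D$ be the open set of points with $a\notin(-\infty,-1]$ and $b\notin[\kappa^4,\infty)$ for which some $|\theta|<\pi/2$ satisfies

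$$\mathrm{Re}(\chi e^{i\theta})>|\mathrm{Im}(ke^{i\theta})|\qquad\text{for }\chi=q,\ \kappa_+,\ \kappa_- .\tag{B3}$$

The three roots $\chi$ are taken with positive real part.

**Lemma 4.** *(i) There is an analytic subset $\mathcal Z$ of $\mathcal D$ whose real points with $a>0$ are exactly the localized points with $a>0$ and $b<\kappa^4$. Near any real point with $a\ge0$ and $b<\kappa^4$, all points of $\mathcal Z$ are localized.*

*(ii) Every localized point with $\mathrm{Im}\,a>0$ and $b\ne0$ lies in $\mathcal D$.*

*Proof.* (i) We use exterior complex scaling [17], and first continue the profile to complex $r$. The vector $X=(R_1-1,R_2,R_1',R_2')$ obeys $X'=\Lambda X+\mathcal N$. Here $\Lambda$ has eigenvalues $\pm\sqrt2$ and $\pm\kappa$, and $\mathcal N=O(|X|/|r|+|X|^2)$ is analytic. With $\Pi_-$ and $\Pi_+$ the projectors on the negative and positive eigenvalues,

$$X(r)=e^{\Lambda(r-r_0)}\Pi_-X(r_0)+\int_{r_0}^re^{\Lambda(r-r')}\Pi_-\mathcal N\,dr'-\int_r^{r+\infty}e^{\Lambda(r-r')}\Pi_+\mathcal N\,dr' .$$

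Fix $\theta_0<\pi/2$, take $r_0$ large, and integrate along straight lines. This equation is then a contraction on small, exponentially decaying analytic functions in the sector $|\arg(r-r_0)|\le\theta_0$. So the profile extends to the sector, and $V\to0$ there.

On the ray $r=r_0+te^{i\theta}$, condition (B3) separates the three exponents $-\chi e^{i\theta}$ from the other five. It thus defines a three-dimensional space $\mathcal E$ of solutions, analytic in $(a,b)$.

This space does not depend on the ray. The angles satisfying (B3) form an interval. By Gronwall's inequality along circular arcs, a solution that is $O(e^{-\nu t})$ at angle $\theta$ is $O(e^{-(\nu-C|\theta-\theta'|)t})$ at angle $\theta'$. Hence $\mathcal E$ is locally constant in $\theta$. The same inequality on bounded segments shows that $r_0$ is immaterial.

Define $\mathcal Z$ as the set where $\mathcal E$ contains a nonzero regular solution. It is locally given by the vanishing of the maximal minors of an analytic $8\times7$ matrix. Near real points with $a\ge0$ and $b<\kappa^4$, the angle $\theta=0$ satisfies (B3), so the solutions in $\mathcal E$ decay on the real axis. At real points with $a>0$, $k$ is real and they are the only exponentially decaying solutions.

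(ii) Choose $k$ with $\vartheta=\arg k\in(0,\pi/2)$. Then $0<\arg q<\vartheta$, and $a=k^2q^2$ gives $\arg a>2\vartheta$. By the stability inequality (B1), $\arg b\in[\arg a-\pi,0)$. Consequently $\arg\sqrt b\in(\vartheta-\pi/2,0)$, and

$$\vartheta/2-\pi/4<\arg\kappa_+<0,\qquad0<\arg\kappa_-<\pi/2 .$$

For $\theta=-\vartheta$ the right side of (B3) vanishes and the three left sides are positive. ∎

### C. Proof of Theorem 1

By (B1), a localized mode with $\omega\neq0$ has $a,b>0$. An *arc* will mean a strictly decreasing real-analytic graph of localized points in the region $a>0$, $b<\kappa^4$, where negative $b$ is allowed. Steps 1–3 show that no arc exists.

*Rigid-bath eigenvalues.* Let $P$ project on the orthogonal complement of $R_2$ in the sector $s$. On this space $L_2$ and $H_\perp=PH_{22}P\ge L_2$ are bounded below by a positive constant. Put

$$K=H_\perp^{-1/2}L_2^{-1}H_\perp^{-1/2},\qquad y=H_\perp^{1/2}\alpha_2 .$$

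For $b\ne0$ the second line of (6) is equivalent to

$$(1-bK)y=-H_\perp^{-1/2}PW\alpha_1 ,\tag{C1}$$

since its component along $R_2$ only fixes the multiple of $R_2$ in $\varphi_2$.

The bounded positive operator $K$ differs from $(\kappa^2-\nabla^2)^{-2}$ by a compact operator, so its essential spectrum is $[0,\kappa^{-4}]$. We call $b<\kappa^4$ a *rigid-bath eigenvalue* if $1-bK$ is not invertible. These values are positive, and only finitely many lie below any one of them. They are simple: the decaying solutions of the one-component problem form a plane, and by Lemma 1(i) not all of them are regular.

*Step 1: every arc extends to $a=\infty$ and tends to a rigid-bath eigenvalue.* For $b<0$, the Cauchy–Schwarz inequality and $H_{22}\ge L_2$ give $\|\alpha_2\|^4\le\langle\alpha_2,H_{22}\alpha_2\rangle I_2$. Therefore

$$2\sqrt{|b|}\,\|\alpha_2\|^2\le\langle\alpha_2,H_{22}\alpha_2\rangle+|b|I_2=-\langle\alpha_2,W\alpha_1\rangle\le\eta(a)\|\alpha_2\|^2 .$$

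So $b$ stays bounded below as $a$ increases along the arc. At a finite right endpoint the arc would have a limit in $\mathcal Z$, and Lemma 3 would extend it. It therefore reaches $a=\infty$, with a finite limit $b_\infty<\kappa^4$.

By (B2) the right side of (C1) is $o(\|y\|)$ in this limit. Hence $1-b_\infty K$ is not invertible.

*Step 2: continuation to negative $a$.* For $|a|$ large and $a\notin[0,\infty)$, Lemma 2 turns (C1) into

$$[1-\Sigma(a)]y=bKy,\qquad\Sigma=H_\perp^{-1/2}PWG(a)WH_\perp^{-1/2},\qquad\|\Sigma\|\to0 .$$

The eigenvalue $1/b_\infty$ of $K$ is simple and isolated. By analytic perturbation theory [16], for $|a|>a_*$ there is exactly one root $b=B(a)$ in a small fixed disk around $b_\infty$. It is analytic and tends to $b_\infty$ as $|a|\to\infty$. The points $(a,B(a))$ are localized, because $M$ has no imaginary eigenvalue there.

On the negative axis $B$ is real and strictly decreasing by Lemma 3, so $B<b_\infty$. Near every real point with $a<0$ and $b<\kappa^4$, the decaying solutions form a four-dimensional analytic family. The localized points are thus the zeros of an analytic determinant, and Lemma 3 applies. Negative $b$ is excluded there by (B1).

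It follows that $B$ continues analytically along all of $(-\infty,0)$, staying positive and decreasing. It has a limit

$$b_0=B(0^-)\in[0,b_\infty).$$

*Step 3: return to positive $a$.* The function $B$ is now analytic and nonzero on a connected open set $\Omega$ in the upper half-plane. This set consists of the region $|a|>a_*$ and a thin neighborhood of the negative axis. The graph of $B$ over $\Omega$ is localized, so it lies in $\mathcal D$ by Lemma 4(ii).

Near a large positive $a$, continue the original arc to $\mathrm{Im}\,a>0$. It remains in $\mathcal Z$ by the identity theorem, and it is localized by Lemma 4(i). By the uniqueness in Step 2, it coincides with $B$. The condition $(a,B(a))\in\mathcal Z$ thus holds on an open subset of $\Omega$, and therefore on all of $\Omega$.

The point $(0,b_0)$ belongs to $\mathcal D$, and $\mathcal Z$ is closed in $\mathcal D$. Hence $(a,B(a))\in\mathcal Z$ for small negative $a$. These points have $b>0$ and accumulate at $(0,b_0)$. By Lemmas 4(i) and 3, $\mathcal Z$ contains a strictly decreasing graph through $(0,b_0)$.

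The part of this graph with $a>0$ is an arc with $b<b_0<b_\infty$. By Step 1 it tends to a rigid-bath eigenvalue below $b_\infty$. Repeating the construction gives infinitely many such eigenvalues, which is impossible.

So no arc exists. By Lemmas 3 and 4(i), the real localized points with $a>0$ and $b<\kappa^4$ form a discrete set.

*Step 4: at and above the evaporation threshold.* For real $a>0$ and $b\ge\kappa^4$, the exponentially decaying solutions are those associated with $-q$ and $-\kappa_+$. This two-dimensional space continues analytically to nearby complex points. It defines a local analytic set of localized points, to which Lemma 3 applies.

If the localized points of this region were not discrete, they would contain a decreasing curve. Follow it toward larger $a$. It cannot enter $b<\kappa^4$, where it would be an arc. It therefore reaches $a=\infty$ with $b$ in a compact subset of $[\kappa^4,\infty)$. Lemma 1(ii) and (B2) then give $\|\alpha_2\|\le C\eta(a)\|\alpha_2\|$, which is impossible for large $a$.

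For each $s$ the localized points with $a,b>0$ are thus countable. So is the set of all their mass ratios $\lambda=\sqrt{b/a}$, taken over all $s$. ∎

### D. Proof of Theorem 2

We keep the units and reference couplings of Appendix B, in which $\lambda_*=\sqrt{g_{12}}$. We set $\mathbf x=\kappa\mathbf r$ and work with real radial functions in Sobolev spaces with weight $e^{|\mathbf x|/2}$. The symbol $\Delta$ acting on a function is the Laplacian in $\mathbf x$. All estimates are uniform in $\lambda\in I$.

*The steady state.* With $R_1=1+\kappa^2v$ and $R_2=\kappa u$, the equations are

$$\kappa^2\Delta v=UR_1,\qquad U\equiv2v+\kappa^2v^2+g_{12}u^2,$$
$$\hat Lu=0,\qquad\hat L\equiv-\Delta+1+g_{12}(2v+\kappa^2v^2)+g_{22}u^2 .$$

At $\kappa=0$ they are solved by the Townes profile $u_0$ and $v_0=-g_{12}u_0^2/2$. The operator $L_+=-\Delta+1+3g_eu_0^2$ has one negative eigenvalue, and its kernel is spanned by the translations [18]. It is therefore invertible on radial functions.

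Since $(2-\kappa^2\Delta)^{-1}$ is uniformly bounded, the first equation determines $v$ from $u$ by contraction. The implicit function theorem then gives a branch $u$, of class $C^1$ in $\kappa^2\ge0$, along which $U\to0$ uniformly. Its first-order correction is the one computed in Refs. [1,11], where $N/N_T-1$ is found to be a positive constant times $|\mu|$. Hence $dN/d\mu<0$ for small $\kappa$.

Eliminating $\alpha_1$ from $H$ leaves, after rescaling, a small perturbation of $L_+$. The Vakhitov–Kolokolov criterion [18] then shows that these states satisfy (4).

*An auxiliary problem.* Put $\alpha_1=\kappa^2z$, $\alpha_2=\kappa y$, $\varphi_2=w/\kappa$ and $\zeta=b/\kappa^4$, which equals $\omega^2/\mu^2$ for the actual mixture. We add to (6) a source of unknown strength $t$:

$$\kappa^2(-\Delta+U)z+2R_1^2z+2g_{12}R_1uy=\frac{\zeta\kappa^2}{\lambda^2}\varphi_1,\qquad(-\Delta+U)\varphi_1+t\,u_0^2=z,$$
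$$(\hat L+2g_{22}u^2)y+2g_{12}R_1uz=\zeta w,\qquad\hat Lw=y .$$

For small $\zeta>0$, a localized mode decays faster than $e^{-\kappa r/2}$. The localized modes are therefore exactly the nonzero solutions in the weighted space with $t=0$.

Direct radial integration shows that $(\varphi_1,t)\mapsto-\Delta\varphi_1+tu_0^2$ is an isomorphism from weighted $H^2\times\mathbb R$ onto weighted $L^2$. The first line thus determines $(z,\varphi_1,t)$ linearly from $y$, with $z=-g_{12}u_0y+o(\|y\|_{H^2})$ as $\kappa\to0$.

Let $P$ now project orthogonally to $u$. For $\zeta\neq0$ the second line becomes

$$\big[L_++o(1)-\zeta\hat L^{-1}P\big]y=Cu,\qquad\langle u,y\rangle=0,$$

where $C/\zeta$ is the coefficient of $u$ in $w$. The bracket is invertible for small $\kappa$ and $\zeta$, so we may normalize $C=1$. As $\kappa,\zeta\to0$, $y$ tends to

$$y_0=L_+^{-1}u_0=-\tfrac12(u_0+\mathbf x\cdot\nabla u_0).$$

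It remains to solve $F(\zeta)\equiv\langle u,y\rangle=0$. Differentiating the steady-state equations with respect to $\mu$ gives $F(0)=\frac12\kappa^2\,dN/d\mu$, which is negative and tends to zero. Moreover $F'(\zeta)$ tends to $\langle y_0,\hat L^{-1}y_0\rangle|_{\kappa=0}>0$ as $\kappa,\zeta\to0$.

Hence there is exactly one root in a fixed interval $(0,\zeta_0)$. It tends to zero with $\kappa$. The root and the corresponding $t$ are continuous in $\lambda$.

*The sign of $t$.* The added source enters only the continuity equation of the bath. It subtracts from $S$ in Eq. (7) a positive multiple of $tR_1u_0^2$. Since $\delta n_1$ decays exponentially, the Fourier transform of the total source vanishes at $|\mathbf k|=k$. As $k/\kappa\to0$, it follows that $t$ is a positive multiple of $\mathcal A$.

Equation (9) applies, because it uses only the stationarity of $E-\mu N$ and $\delta N=0$. In the present scaling $\tau=O(\kappa^4)$ and $k^2=O(\kappa^4)$, so $\mathcal R=O(1)$. On the other hand,

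$$\int r^2\delta n_2=\frac{2\lambda}{\kappa^2}\Big[\int x^2u_0y_0+o(1)\Big]=\frac{\lambda}{\kappa^2}\Big[\int x^2u_0^2+o(1)\Big].$$

Thus $t$ is a negative multiple of $\Delta m+o(1)$, where $\Delta m=m_1(\lambda-g_{12}/\lambda)$. All zeros of $t$ in $I$ therefore tend to $\lambda_*$. At least one exists, by the intermediate value theorem. ∎
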